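\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title[Log-concavity with thick midpoints]{Preservation of log-concavity with thick midpoints by the Dirichlet heat flow on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in small domains of every Riemannian manifold, the Dirichlet heat flow preserves a strengthened log-concavity, in which the midpoint of a geodesic is replaced by a small set around it. The size of this set is of optimal order. Consequently, the Dirichlet heat kernel and the first eigenfunction are log-concave in every small domain whose boundary curvatures exceed a constant multiple of its diameter. On the sphere we find such a preserved property for every convex domain.
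\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a smooth, complete, connected Riemannian manifold of dimension $n\ge2$. Let $\Omega\subset M$ be a totally convex domain, so that $\Omega$ contains every minimal geodesic with endpoints in $\Omega$. For bounded $\phi\ge0$ we study
\begin{equation}\tag{H}\label{eq:H}
\begin{dcases}
\partial_tu=\Delta u&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=\phi&\text{in }\Omega.
\end{dcases}
\end{equation}
The minimal nonnegative solution $e^{t\Delta_\Omega}\phi$ is the \emph{Dirichlet heat flow} (DHF), and $p_\Omega(x,y,t)$ denotes its kernel. Data and solutions are extended by zero outside $\Omega$.

Brascamp and Lieb~\cite{BL} proved that DHF preserves log-concavity in convex domains of $\mathbb R^n$. It follows that the heat kernel, the function $e^{t\Delta_\Omega}1$ and the first Dirichlet eigenfunction are log-concave. The functions $F$ for which DHF preserves the concavity of $F(u)$ were determined in~\cite{IST2}.

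In curved spaces the first eigenfunction need not be log-concave (Shih~\cite{Shih}; see also~\cite{KN}). Its log-concavity has been proved by elliptic methods in particular geometries: spheres~\cite{LW}; some positively curved surfaces~\cite{KNTW}; horoconvex domains of $\mathbb H^n$~\cite{WX,DENW,ZZ}; sufficiently convex or symmetric domains of $\mathbb{CP}^n$~\cite{Xia,Hsu,Cho}. For the flow, log-concavity is preserved under rotational symmetry~\cite{IST1}. In general, however, Ishige, Takatsu and Tokunaga~\cite{ITT} showed that DHF preserves no $F$-concavity, nor quasi-concavity, unless $\Omega$ is flat. They suggested that distorting the defining inequality, as in the Riemannian Pr\'ekopa--Leindler inequality, might change this conclusion. This leaves the following question.
\begin{equation}\tag{Q}\label{eq:Q}
\text{Does the Brascamp--Lieb theorem have a counterpart on curved manifolds?}
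\end{equation}

We answer question~\eqref{eq:Q} affirmatively, locally on every manifold and globally on the sphere. We keep the coefficients of the inequality and distort the midpoint.

\begin{definition}\label{def:1}
A \emph{midpoint rule} $Z$ on $\Omega$ assigns to each minimal geodesic $c\colon[0,1]\to\Omega$, possibly constant, and each $\tau\in(0,1)$ a set $Z(c,\tau)\subset M$ containing $c_\tau$.
\begin{enumerate}
\item A function $f\colon M\to[0,\infty)$ vanishing outside $\Omega$ is \emph{$Z$-log-concave} if
\begin{equation}\label{eq:1.1}
f(z)\ge f(c_0)^{1-\tau}f(c_1)^\tau\quad\text{for all $c$, $\tau$ and $z\in Z(c,\tau)$}.
\end{equation}
A set $E\subset\Omega$ is \emph{$Z$-convex} if its indicator function $\one_E$ is $Z$-log-concave.
\item $Z$-log-concavity is \emph{preserved by DHF in $\Omega$} if $e^{t\Delta_\Omega}\phi$ is $Z$-log-concave for all $t>0$ whenever $\phi$ is bounded, $Z$-log-concave and zero outside $\Omega$.
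\end{enumerate}
\end{definition}

Since $c_\tau\in Z(c,\tau)$, every $Z$-log-concave function is log-concave. The basic example is
\[
Z_\kappa(c,\tau)\coloneqq\Bigl\{z\in M\Bigm| d(z,c_\tau)\le\frac\kappa2\,\tau(1-\tau)\,d(c_0,c_1)^2\Bigr\},\qquad\kappa\ge0.
\]
Thus $Z_0$-log-concavity is log-concavity, and $Z_\kappa$-convexity in $\mathbb R^n$ is the usual strong convexity of sets (see~\cite{Vial}). By Taylor's formula, a $Z_\kappa$-log-concave function $e^{-w}$ satisfies
\begin{equation}\label{eq:1.2}
\Hess w\ge\kappa|\nabla w|\,g
\end{equation}
wherever $w$ is smooth.

Let $o\in M$ and let $3\delta$ be less than the injectivity radius at $o$. In normal coordinates at $o$, set
\[
\Lambda(o,\delta)\coloneqq\max_{i,j}\ \max_{|\beta|\le6}\ \delta^{|\beta|-2}\sup_{B_o(3\delta)}\bigl|\partial^\beta(g_{ij}-\delta_{ij})\bigr|.
\]
This quantity stays bounded as $\delta\to0$, locally uniformly in $o$, and its limit is comparable to the norm of the curvature tensor at $o$. Our main result is the following.

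\begin{theorem}\label{thm:main}
There is $C_0>0$, depending only on $n$, with the following property. Let $o$ and $\delta$ be as above, and let $\kappa>0$ satisfy
\[
\kappa'\coloneqq\kappa-C_0\bigl(\Lambda(o,\delta)+\kappa^2\bigr)\delta>0.
\]
Then there is a midpoint rule $Z$ on $B_o(\delta)$ with $Z_{\kappa'}\subset Z\subset Z_\kappa$ such that $Z$-log-concavity is preserved by DHF in every $Z$-convex domain $\Omega\subset B_o(\delta)$.

In particular, if $\Omega\subset B_o(\delta)$ is $Z_\kappa$-convex and $\phi$ is bounded and $Z_\kappa$-log-concave, then $e^{t\Delta_\Omega}\phi$ is $Z_{\kappa'}$-log-concave for all $t>0$.
\end{theorem}

Neither symmetry nor a sign of the curvature is assumed, and the loss $\kappa-\kappa'$ is independent of $t$, $\phi$ and $\Omega$. On a fixed manifold one may take $\kappa$ of order $\delta$. This is much smaller than the curvature of $\partial B_o(\delta)$, which is of order $\delta^{-1}$.

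\begin{corollary}\label{cor}
For every compact set $K\subset M$ there are $C,\delta_0>0$ with the following property. Let $o\in K$ and $\delta<\delta_0$, and let $\Omega\subset B_o(\delta)$ be a smooth domain whose principal curvatures are at least $C\delta$. Then $\Hess\log f<0$ in $\Omega$ for each of the following functions $f$:
\begin{enumerate}
\item $p_\Omega(\cdot,y,t)$, for all $y\in\Omega$ and $t>0$;
\item $e^{t\Delta_\Omega}1$, for all $t>0$;
\item the positive first Dirichlet eigenfunction of $\Omega$.
\end{enumerate}
\end{corollary}

Each of these functions therefore has convex superlevel sets and exactly one critical point. To our knowledge, (1) and (2) are new even for small geodesic balls of a general manifold. Assertion~(3) carries the small-domain cases of \cite{WX,Xia,Cho} over to all manifolds, with a curvature threshold that tends to zero with the diameter. Unlike the constants in \cite{Xia,Cho}, ours are not explicit.

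On the sphere, neither smallness nor strict convexity is needed. Let $\Omega\subsetneq\mathbb S^n\subset\mathbb R^{n+1}$ be a totally convex domain, and let $\Gamma$ be the closed convex cone generated by $\Omega$. Set
\[
Z_\Omega(c,\tau)\coloneqq\mathbb S^n\cap\bigl((1-\tau)c_0+\tau c_1+\Gamma\bigr).
\]
This set is contained in $\Omega$. It contains $c_\tau$ because, with $L=d(c_0,c_1)$,
\[
c_\tau=\frac{\sin((1-\tau)L)}{\sin L}\,c_0+\frac{\sin(\tau L)}{\sin L}\,c_1,
\]
and these distortion coefficients are at least $1-\tau$ and $\tau$, respectively.

\begin{theorem}\label{thm:sphere}
Let $\Omega\subsetneq\mathbb S^n$ be a totally convex domain. Then $Z_\Omega$-log-concavity is preserved by DHF in $\Omega$. In particular, $e^{t\Delta_\Omega}1$ is log-concave for all $t>0$. For $y\in\Omega$, the kernel $p_\Omega(\cdot,y,t)$ is log-concave for all $t>0$ if and only if $\Omega\subset B_y(\pi/2)$.
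\end{theorem}

Our last result shows that the order $\delta$ of the least admissible $\kappa$ in Theorem~\ref{thm:main} is optimal at every non-flat point. It also shows that some restriction on the size of the domain is necessary.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Assume that the curvature tensor is nonzero at $o\in M$. Then there is $b>0$ such that, for every small $\delta>0$, the ball $B_o(\delta)$ contains a $Z_{b\delta}$-convex domain $E$ with the following property. For every bounded totally convex domain $\Omega\supset B_o(\delta)$ and all small $t>0$, the function $e^{t\Delta_\Omega}\one_E$ is not quasi-concave.
\item Let $\Omega$ be a sufficiently large ball of $\mathbb H^n$. Let $Z$ be a midpoint rule on $\Omega$ for which all the kernels $p_\Omega(\cdot,y,t)$ are $Z$-log-concave. Then $Z$-log-concavity is not preserved by DHF in $\Omega$.
\end{enumerate}
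\end{theorem}

Let us describe the proof of Theorem~\ref{thm:main}. For small $t$, the level sets of $e^{t\Delta_\Omega}\one_E$ approximate both the outer and the inner parallel hypersurfaces of $\partial E$. A preserved notion of convexity must therefore be invariant under parallel displacement in both directions. This is an equation, not an inequality, so the curvature cannot simply be treated as an error term. We replace affine functions by a family of slightly convex functions whose level sets are exactly parallel. Their Hessians define a tensor $a(x,p)$, and we show that the inequality $\Hess w\ge a(x,\nabla w)$ is preserved for $w=-\log u$. In the maximum principle, the convexity of $a$ in $p$ controls all second derivatives of $w$ except the one in the direction of $\nabla w$. The coefficient of that derivative cancels by the Riccati equation for parallel hypersurfaces.

Several ingredients come from earlier work. Gradient-dependent Hessian bounds were used for eigenfunctions in \cite{WX,Xia,Cho}. The convexity of $a$ in $p$ is a form of the Ma--Trudinger--Wang condition~\cite{MTW}, and its link with generalized convexity is familiar in optimal transport~\cite{Loeper,FKM}. We use the tensor maximum principle with a non-parallel test vector, as in~\cite{Andrews}, and a product formula, as in~\cite{BL}. The interior computation for Theorem~\ref{thm:sphere} is the one by which Rotem~\cite[Lemma~3.3]{Rotem} showed that Jacobi semigroups on the Euclidean ball preserve log-concavity.

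Section~\ref{sec:2} collects notation and three lemmas. In Section~\ref{sec:3} we construct the rule $Z$. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:4}, and Theorems~\ref{thm:sphere} and~\ref{thm:sharp} in Sections~\ref{sec:5} and~\ref{sec:6}.

\section{Preliminary}\label{sec:2}
We identify symmetric $2$-tensors with self-adjoint maps and sum over repeated indices. The sign of $R_{ikjl}$ is such that $R(e,v,e,v)$ is the sectional curvature of an orthonormal pair $e,v$. We write $(R_p)_{ij}=R_{ikjl}p_kp_l$.

By \eqref{eq:1.1}, $Z$-log-concavity is stable under products and under pointwise lower limits of bounded sequences. We also use three standard facts: a finite convex function on an open set is continuous, the boundary of a convex set has measure zero, and a convex domain has Lipschitz boundary.

For a bounded totally convex domain $\Omega$, Varadhan's formula states that
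\begin{equation}\label{eq:Var}
\lim_{t\to+0}-4t\log p_\Omega(x,y,t)=d(x,y)^2\quad\text{locally uniformly in }\Omega\times\Omega.
\end{equation}
Moreover, for $r$ less than the injectivity radius at $x$,
\begin{equation}\label{eq:exit}
\lim_{t\to+0}-4t\log\bigl(1-(e^{t\Delta_{B_x(r)}}1)(x)\bigr)=r^2
\end{equation}
(see \cite{Varadhan} and \cite[Chapter~5]{EHsu}).

Replacing $g$ by $\delta^{-2}g$ changes $(\delta,\Lambda,\kappa)$ into $(1,\delta^2\Lambda,\delta\kappa)$ and rescales time in \eqref{eq:H}. In the proof of Theorem~\ref{thm:main} we may thus take $\delta=1$. We then write
\[
B\coloneqq B_o(1),\qquad\eta\coloneqq\Lambda(o,1),
\]
and identify $B_o(3)$ with a Euclidean ball by normal coordinates. The curvature is $O(\eta)$. If $\eta$ is small, any two points of $B$ are joined by a unique minimal geodesic, and it lies in $B$. Moreover, for $y\in B$ the function $d(y,\cdot)^2$ is smooth on $B$ with Hessian at least $g$. Hence, for $c_0,c_1\in B_y(r)\subset B$ with $r\le1$,
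\[
r^2-d(y,c_\tau)^2>\tfrac12\tau(1-\tau)d(c_0,c_1)^2.
\]
It follows that
\begin{equation}\label{eq:ball}
\text{every ball $B_y(r)\subset B$ with $r\le1$ is $Z_{1/2}$-convex.}
\end{equation}

\begin{lemma}\label{lem:curv}
Let $\eta$ and $\kappa>0$ be small, depending only on $n$, and let $E\subset B$ be a domain. Assume that near each $x\in\partial E$ the set $E$ lies on the convex side of a smooth hypersurface through $x$ whose principal curvatures at $x$ are at least $2\kappa$. Then $E$ is $Z_\kappa$-convex.
\end{lemma}
\begin{proof}
Let $c\colon[0,L]\to E$ be a minimal geodesic of unit speed, so that $L\le2$. Set $\rho=d(\cdot,\partial E)$ and $P(s)=\kappa s(L-s)/2$. We claim that $\rho\circ c>P$.

Otherwise $\rho\circ c-P$ has a nonpositive minimum at some $s_0\in(0,L)$, and $\rho(c(s_0))\le\kappa/2$. Let $x\in\partial E$ be nearest to $c(s_0)$. Choose a small piece of hypersurface which supports $E$ at $x$ and whose principal curvatures at $x$ all equal $3\kappa/2$. Its normal distance function $\tilde\rho$ is smooth near $c(s_0)$ and touches $\rho$ from above there. By the Riccati equation,
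\[
\Hess\tilde\rho\le-\bigl(\tfrac32\kappa-O(\eta\kappa)\bigr)(g-d\tilde\rho\otimes d\tilde\rho)\quad\text{at }c(s_0).
\]
At $s_0$ we have $|(\tilde\rho\circ c)'|=|P'|\le\kappa$. Therefore
\[
-\kappa=P''\le(\tilde\rho\circ c)''\le-\bigl(\tfrac32-O(\eta)\bigr)(1-\kappa^2)\kappa,
\]
which is impossible. This proves the claim.

The pairs of points whose connecting geodesic lies in $E$ form a nonempty open subset of $E\times E$. By the claim, this subset is also closed. Thus $E$ is convex, and the claim says that it is $Z_\kappa$-convex.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $u=e^{-w}$ be a positive solution of the heat equation in $\Omega\times(0,t_0]$, and let $u(\cdot,t_0)$ be nonconstant. If \eqref{eq:1.2} holds in $\Omega\times(0,t_0]$ for some $\kappa>0$, then $\Hess w(\cdot,t_0)>0$ in $\Omega$.
\end{lemma}
\begin{proof}
We have $\partial_tw=\Delta w-|\nabla w|^2$. By Bochner's formula, $h\coloneqq\Delta w\ge0$ satisfies
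\[
\partial_th-\Delta h+2\langle\nabla w,\nabla h\rangle=-2|\Hess w|^2-2\Ric(\nabla w,\nabla w).
\]
Since $|\Hess w|\le h$ and $\kappa|\nabla w|\le h$, the right-hand side is a locally bounded multiple of $h$. If $h(\cdot,t_0)$ vanished at one point, it would vanish identically by the strong maximum principle, and $u(\cdot,t_0)$ would be constant. Hence $h(\cdot,t_0)>0$.

Suppose that $\Hess w(e,e)=0$ at $(x_0,t_0)$ for a smooth unit vector field $e$ defined near $x_0$. This function is smooth and nonnegative, so it is $O(d(x_0,\cdot)^2)$. By \eqref{eq:1.2}, so is $|\nabla w|$. Then $\Hess w(x_0,t_0)=0$, which contradicts $h>0$.
\end{proof}

\begin{lemma}\label{lem:Trotter}
Let $U$ be $B$ or $\mathbb S^n$. Let $\Omega\subset U$ be a totally convex domain with a midpoint rule $Z$, and let $\phi\ge0$ be bounded and zero outside $\Omega$. If $(\one_\Omega e^{s\Delta_U})^k\phi$ is $Z$-log-concave for all $s>0$ and $k\in\mathbb N$, then so is $e^{t\Delta_\Omega}\phi$ for all $t>0$.
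\end{lemma}
\begin{proof}
Kato's product formula~\cite{Kato} states that $(\one_\Omega e^{(t/k)\Delta_U})^k$ converges strongly in $L^2(\Omega)$ to the semigroup of the Dirichlet integral with form domain
\[
\{v\in H^1_0(U)\mid v=0\text{ a.e.\ outside }\Omega\}.
\]
This space equals $H_0^1(\Omega)$, since $\partial\Omega$ is Lipschitz. Thus a subsequence of $(\one_\Omega e^{(t/k)\Delta_U})^k\phi$ converges a.e.\ to $u\coloneqq e^{t\Delta_\Omega}\phi$. Its lower limit $f$ is $Z$-log-concave.

We may assume that $u>0$ in $\Omega$. Then $f>0$ a.e.\ in $\Omega$, so each point of $\Omega$ is the midpoint of two points where $f>0$. Hence $\log f$ is finite and concave in $\Omega$, and therefore continuous. It follows that $f=u$ everywhere.
\end{proof}

\section{Construction of the midpoint rule}\label{sec:3}
We work under the assumptions of Theorem~\ref{thm:main} with $\delta=1$. Set
\[
\varepsilon\coloneqq\eta+\kappa^2,\qquad\gamma\coloneqq N\varepsilon,
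\]
and let $\mu\in[\kappa/2,\kappa]$. The constant $N=N(n)\ge1$ is fixed in Lemma~\ref{lem:a}, and $\mu$ is fixed after Lemma~\ref{lem:sandwich}. The constant $C_0$ is chosen last. Since $\kappa'>0$ gives $\kappa<1/C_0$ and $\gamma/\kappa<N/C_0$, we may assume that
\[
\text{$\kappa$ and $\gamma/\kappa$ are as small as we need, depending only on $n$.}
\]
In particular, $\varepsilon\le\gamma\le\kappa$. We write $O_k(r)$ for a function whose $C^k$ norm is at most $Cr$. In this section and the next, such constants $C$ depend only on $n$, and not on $N$.

Set
\[
G(z)\coloneqq1+2\mu z+8\gamma(z^3-6z^2).
\]
Note that $G''\le0$ on $(-\infty,2]$.

\begin{lemma}\label{lem:ell}
There is a smooth function $(x,\theta)\mapsto\ell_\theta(x)$ on $\overline B\times\mathbb S^{n-1}$ such that
\begin{align}
|\nabla\ell_\theta|^2&=G(\ell_\theta),\label{eq:eik}\\
\ell_\theta(x)&=s+\frac\mu2|x|^2+\gamma\bigl(|y|^4+s^4-8s^3\bigr)+O_4(\varepsilon).\label{eq:exp}
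\end{align}
Here $x=y+s\theta$ is the Euclidean decomposition with $y\perp\theta$, and the error is estimated jointly in $(x,\theta)$.
\end{lemma}
\begin{proof}
We solve \eqref{eq:eik} with the Cauchy data $\ell_\theta=\mu|y|^2/2+\gamma|y|^4$ and $\partial_s\ell_\theta>0$ on $\{s=0,\ |y|\le2\}$. The characteristic system is
\[
\dot x^i=g^{ij}p_j,\qquad\dot p_i=-\tfrac12\partial_ig^{jk}p_jp_k+\tfrac12G'(z)p_i,\qquad\dot z=g^{ij}p_ip_j.
\]
If $g$ is Euclidean and $\mu=\gamma=0$, the solution is $\ell_\theta=s$. Its characteristics $y+s\theta$, $|s|\le2$, stay in $B_o(3)$ and cover a neighborhood of $\overline B$ diffeomorphically.

The system and its initial data depend smoothly on $(\theta,\mu,\gamma)$, and they change by $O_5(\eta)$ when $g$ is replaced by the Euclidean metric. By the dependence of ODEs on parameters and the inverse function theorem, $\ell_\theta$ exists and differs from the Euclidean solution by $O_4(\eta)$.

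The Euclidean solution is smooth in $(x,\theta,\mu,\gamma)$. Its derivatives $\zeta_1$ in $\mu$ and $\zeta_2$ in $\gamma$ at $\mu=\gamma=0$ satisfy
\[
\partial_s\zeta_1=s,\quad\zeta_1|_{s=0}=\tfrac12|y|^2,\qquad
\partial_s\zeta_2=4(s^3-6s^2),\quad\zeta_2|_{s=0}=|y|^4.
\]
Since $\mu^2+\gamma^2\le2\varepsilon$, Taylor's formula gives \eqref{eq:exp}.
\end{proof}

Our substitutes for affine functions are the elements of
\[
\mathcal A\coloneqq\{\lambda\ell_\theta+m\mid\lambda\ge0,\ \theta\in\mathbb S^{n-1},\ m\in\mathbb R\}.
\]
By \eqref{eq:exp},
\begin{equation}\label{eq:ellder}
|\ell_\theta|\le2,\qquad\nabla\ell_\theta=\theta+O_3(\kappa),\qquad\Hess\ell_\theta=\mu g+O_2(\gamma).
\end{equation}
Thus the functions in $\mathcal A$ are convex. For each $x\in\overline B$, the map $(\lambda,\theta)\mapsto p=\lambda\nabla\ell_\theta(x)$ is a diffeomorphism from $(0,\infty)\times\mathbb S^{n-1}$ onto $T_xM\setminus\{0\}$. We can therefore define a symmetric tensor $a(x,p)$, positively homogeneous of degree one in $p$, by
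\[
\Hess\alpha=a(x,\nabla\alpha)\quad\text{for all }\alpha\in\mathcal A.
\]
It is continuous, and it is smooth for $p\ne0$. Upper indices on $a$ denote derivatives in $p$. A semicolon denotes covariant differentiation in $x$ with $p$ kept parallel. These two operations commute, and
\begin{equation}\label{eq:chain}
\nabla_k\bigl[a_{ij}(x,\nabla w)\bigr]=a_{ij;k}+a_{ij}^l(\Hess w)_{lk}.
\end{equation}
For $p\ne0$ we set $\nu=p/|p|$ and $\Pi=g-\nu\otimes\nu$. For a function $f$ we write
\[
Df\coloneqq\Hess f-a^l(x,p)\nabla_lf,\qquad Qf\coloneqq\Delta f-|\nabla f|^2.
\]

\begin{lemma}\label{lem:a}
If $N$ is large enough, the following assertions hold.
\begin{enumerate}
\item We have $a(x,p)=\mu|p|g+O_2(\gamma)$ on $\{1/2\le|p|\le2\}$. For every unit vector $e$,
\[
\frac\mu2|p|\le a_{ee}\le2\mu|p|,\qquad\bigl(a_{ee}^{lm}\bigr)_{l,m}\ge\frac{\mu}{2|p|}\Pi.
\]
In particular, $a_{ee}(x,\cdot)$ is convex on $T_xM$.
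\item Let $p=\lambda\nabla\ell_\theta(x)\ne0$. Then, with $G'$ and $G''$ evaluated at $\ell_\theta(x)$,
\begin{equation}\label{eq:Ric}
ap=\tfrac12\lambda G'p,\qquad a_{;k}p_k+a^2+R_p=\tfrac12G''\,p\otimes p.
\end{equation}
\item If $\alpha\in\mathcal A$ and $p=\nabla\alpha(x)\ne0$, then $D(Q\alpha)\ge\gamma|p|g$ at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $\{1/2\le|p|\le2\}$ the map $(x,p)\mapsto\theta$ is bounded in $C^2$, and $\lambda=|p|+O_2(\kappa)$. Since $\kappa^2\le\gamma$, the expansion follows from \eqref{eq:ellder}. For $|p|=1$, the $p$-Hessian of $a_{ee}$ equals $\mu\Pi+O(\gamma)$, and it annihilates $p$ by homogeneity. It is therefore at least $\mu\Pi/2$.

(2) Let $\alpha=\lambda\ell_\theta$. Differentiating $|\nabla\alpha|^2=\lambda^2G(\ell_\theta)$ gives the first identity. Differentiating again, we obtain
\[
a^2+\nabla_p\Hess\alpha+R_p=\tfrac12\lambda G'a+\tfrac12G''p\otimes p.
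\]
By \eqref{eq:chain}, the first identity and Euler's relation $a^lp_l=a$, we have $\nabla_p\Hess\alpha=a_{;k}p_k+\frac12\lambda G'a$. The second identity follows.

(3) Let $\alpha=\lambda\ell_\theta+m$. Euler's relation gives $D\ell_\theta=0$ at $x$. Hence
\[
D(Q\alpha)=\lambda D(\Delta\ell_\theta)-\lambda^2D\bigl(G(\ell_\theta)\bigr)=\lambda D(\Delta\ell_\theta)-G''p\otimes p\ge\lambda D(\Delta\ell_\theta).
\]
By \eqref{eq:exp},
\[
\Delta\ell_\theta=n\mu+\gamma\bigl(4(n+1)|y|^2+12s^2-48s\bigr)+O_2(\varepsilon).
\]
Since $a^l=O(\kappa)$ and $\kappa\gamma\le\varepsilon$, we find that $D(\Delta\ell_\theta)\ge(24\gamma-C\varepsilon)g$. It suffices to take $N\ge C$.
\end{proof}

For a minimal geodesic $c$ in $B$ and $\tau\in(0,1)$, we now define
\begin{equation}\label{eq:Z}
Z(c,\tau)\coloneqq\bigl\{z\in B\bigm|\ell_\theta(z)\le(1-\tau)\ell_\theta(c_0)+\tau\ell_\theta(c_1)\text{ for all }\theta\in\mathbb S^{n-1}\bigr\}.
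\end{equation}

\begin{lemma}\label{lem:sandwich}
There is $C_1=C_1(n)$ such that $Z_{\mu-C_1\gamma}\subset Z\subset Z_{\mu+C_1\gamma}$.
\end{lemma}
\begin{proof}
By \eqref{eq:ellder}, uniformly in $\theta$,
\[
(1-\tau)\ell_\theta(c_0)+\tau\ell_\theta(c_1)-\ell_\theta(c_\tau)=\tfrac12\bigl(\mu+O(\gamma)\bigr)\tau(1-\tau)d(c_0,c_1)^2.
\]
For $z\in B$ we also have
\[
\max_\theta\bigl(\ell_\theta(z)-\ell_\theta(c_\tau)\bigr)=\bigl(1+O(\kappa)\bigr)d(z,c_\tau).
\]
Here the upper bound follows from $|\nabla\ell_\theta|=1+O(\kappa)$. For the lower bound, choose $\theta$ so that $\nabla\ell_\theta(c_\tau)$ points toward $z$, and use convexity. Since $Z_{1/2}(c,\tau)\subset B$ by \eqref{eq:ball}, the two displays give the assertion.
\end{proof}

We fix $\mu\coloneqq\kappa-C_1\gamma$, which lies in $[\kappa/2,\kappa]$. Taking $C_0\ge2C_1N$, we obtain $Z_{\kappa'}\subset Z\subset Z_\kappa$.

The next lemma replaces the representation of a convex function as a supremum of affine functions.

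\begin{lemma}\label{lem:sup}
Let $f=e^{-w}\not\equiv0$ be bounded and $Z$-log-concave, with compact support in $B$. Then there is a sequence $\{\alpha_j\}\subset\mathcal A$ such that $w=\sup_j\alpha_j$ a.e.\ in $B$.
\end{lemma}
\begin{proof}
Let $\bar w$ be the lower semicontinuous envelope of $w$. It is bounded below, and it agrees with $w$ outside the null set $\partial\{f>0\}$. By Lindel\"of's theorem, it suffices to show that $\bar w=\sup\{\alpha\in\mathcal A\mid\alpha\le\bar w\}$.

Fix $z_0\in B$ and $k>0$. Let $x_0\in B$ minimize $\bar w+kd(z_0,\cdot)^2$, and set $p_0=2k\exp_{x_0}^{-1}z_0$. Then
\begin{equation}\label{eq:sub}
\bar w(\exp_{x_0}\tau v)\ge\bar w(x_0)+\tau\langle p_0,v\rangle+o(\tau)\quad\text{for }v\in T_{x_0}M.
\end{equation}
For $p\in T_{x_0}M$, let $\alpha_p\in\mathcal A$ have value $0$ and gradient $p$ at $x_0$. We claim that
\begin{equation}\label{eq:supp}
\bar w(x_0)+\alpha_{p_0}\le\bar w\quad\text{in }B.
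\end{equation}

Let $x_1\in B\setminus\{x_0\}$, and let $c$ be the geodesic from $x_0$ to $x_1$. By \eqref{eq:ellder}, for $1/2\le|p|\le2$,
\begin{align*}
H(p)\coloneqq\alpha_p(x_1)&=\langle p,\dot c_0\rangle+\int_0^1(1-s)\Hess\alpha_p(\dot c_s,\dot c_s)\,ds\\
&=\langle p,\dot c_0\rangle+\tfrac12d(x_0,x_1)^2\bigl(\mu|p|+O_2(\gamma)\bigr).
\end{align*}
The function $H$ is positively homogeneous, and it is convex by the argument for Lemma~\ref{lem:a}\,(1). Moreover, $H(p)>\langle p,\dot c_0\rangle$ for $p\ne0$. Thus $H$ is the support function of a convex body $K\subset T_{x_0}M$ with nonempty interior.

Let $v$ be an interior point of $K$. Then $\langle\nabla\ell_\theta(x_0),v\rangle<\ell_\theta(x_1)-\ell_\theta(x_0)$ for all $\theta$. For small $\tau>0$, the point $z=\exp_{x_0}\tau v$ therefore satisfies all the inequalities in \eqref{eq:Z} strictly. By compactness of $\mathbb S^{n-1}$, they remain valid when $x_0$ and $x_1$ are moved slightly. Hence
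\[
\bar w(z)\le(1-\tau)\bar w(x_0)+\tau\bar w(x_1).
\]
By \eqref{eq:sub}, this yields $\langle p_0,v\rangle\le\bar w(x_1)-\bar w(x_0)$. Taking the supremum over $v$ proves \eqref{eq:supp}.

Finally, by the convexity of $\alpha_{p_0}$,
\[
\bar w(x_0)+\alpha_{p_0}(z_0)\ge\bar w(x_0)+2kd(z_0,x_0)^2\ge\min\bigl(\bar w+kd(z_0,\cdot)^2\bigr).
\]
The right-hand side tends to $\bar w(z_0)$ as $k\to\infty$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:4}
For a smooth function $w$, set
\[
T[w]\coloneqq\Hess w-a(x,\nabla w).
\]
The following proposition is the core of the proof.

\begin{proposition}\label{prop:key}
Let $w$ be a smooth solution of $\partial_tw=Qw$ near $(x_0,t_0)$, where $x_0\in B$. Assume that $T\coloneqq T[w]\ge0$ near $x_0$ at time $t_0$. Assume also that $\nabla w\ne0$ and $T(e,e)=0$ at $(x_0,t_0)$, where $e$ is a unit vector. Then $\partial_tT(e,e)>0$ at $(x_0,t_0)$.
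\end{proposition}
\begin{proof}
We compute at $(x_0,t_0)$ in an orthonormal frame, and write $p=\nabla w$ and $A=\Hess w=a+T$. Note that $Te=0$. Let $\alpha\in\mathcal A$ satisfy $\nabla\alpha(x_0)=p$. Then $T[\alpha]\equiv0$.

\smallskip
\emph{Step 1: two identities.}
For every smooth function $w$, the Ricci identities give
\begin{align*}
\Hess(Qw)&=\Delta A-2\nabla_pA+\mathcal RA-2A^2+(\cdots),\\
\nabla(Qw)&=\Delta p-2Ap+(\cdots).
\end{align*}
Here $(\mathcal RA)_{ij}=2R_{ikjl}A_{kl}-(\Ric A+A\Ric)_{ij}$, and $(\cdots)$ denotes terms that depend only on $(x,p)$. By \eqref{eq:chain},
\[
(\Delta-2\nabla_p)\bigl[a(x,\nabla w)\bigr]=a^l(\Delta p-2Ap)_l+2a^l_{;j}A_{lj}+a^{lm}(A^2)_{lm}+(\cdots).
\]
Consequently,
\[
D(Qw)-(\Delta-2\nabla_p)T[w]=\mathcal RA-2A^2+2a^l_{;j}A_{lj}+a^{lm}(A^2)_{lm}+(\cdots).
\]
We subtract the same identity for $\alpha$, which removes the terms $(\cdots)$. Since $\partial_tT=D(Qw)$ and $Te=0$, we obtain
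\begin{equation}\label{eq:evol}
\begin{split}
(\partial_tT-\Delta T+2\nabla_pT)_{ee}={}&D(Q\alpha)_{ee}+a_{ee}^{lm}(T^2)_{lm}\\
&+2\bigl(R_{elej}+a^l_{ee;j}+a_{ee}^{lm}a_{mj}\bigr)T_{lj}.
\end{split}
\end{equation}
The tensor $\nabla_kA_{ij}-\nabla_jA_{ik}$ also depends only on $(x,p)$. The same subtraction thus gives
\begin{equation}\label{eq:Cod}
\nabla_kT_{ij}-\nabla_jT_{ik}=a^l_{ik}T_{lj}-a^l_{ij}T_{lk}.
\end{equation}

\smallskip
\emph{Step 2: the test vector.}
Set $\bar a=a/|p|$ and $v=\Pi\bar ae$, and define the skew-symmetric matrix
\[
S_{kj}=\nu_kv_j-v_k\nu_j.
\]
Extend $e$ to a vector field $V$ with $\nabla_kV_j=S_{kj}$ at $x_0$. The function $T(V,V)$ has a local minimum at $x_0$. Hence $(\nabla T)_{ee}=0$ and
\[
0\le(\Delta T)_{ee}+4S_{kj}\nabla_kT_{ej}+2S_{kl}S_{kj}T_{lj}.
\]
Since $S$ is skew-symmetric, \eqref{eq:Cod} gives $S_{kj}\nabla_kT_{ej}=S_{kj}a^l_{ek}T_{lj}$. Together with \eqref{eq:evol} and Lemma~\ref{lem:a}\,(1) and~(3), this yields
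\begin{equation}\label{eq:main}
\partial_tT_{ee}\ge\gamma|p|+\frac{\mu}{2|p|}|\Pi T|^2+2E_{lj}T_{lj},
\end{equation}
where
\[
E_{lj}\coloneqq R_{elej}+a^l_{ee;j}+a^{lm}_{ee}a_{mj}-2S_{kj}a^l_{ek}-S_{kl}S_{kj}.
\]

\smallskip
\emph{Step 3: the linear term.}
The matrix $E$ is homogeneous of degree zero in $p$. Its first term is $O(\eta)$. Its second term is $O(\gamma)$ by Lemma~\ref{lem:a}\,(1), because $(\mu|p|g)_{;j}=0$. The other terms are $O(\kappa^2)$. Thus $|E|\le C\gamma$. Since $|T-T_{\nu\nu}\,\nu\otimes\nu|\le2|\Pi T|$, we have
\begin{equation}\label{eq:ET}
|E_{lj}T_{lj}-E_{\nu\nu}T_{\nu\nu}|\le C\gamma|\Pi T|.
\end{equation}

The quadratic term in \eqref{eq:main} does not control $T_{\nu\nu}$, so we compute $E_{\nu\nu}$ exactly. We have $a^l\nu_l=\bar a$, $a^{lm}\nu_l=0$ and $S_{kj}\nu_j=-v_k$. With \eqref{eq:Ric}, these give
\begin{align*}
E_{\nu\nu}&=|p|^{-2}(R_p+a_{;k}p_k)_{ee}+2\langle v,\bar ae\rangle-|v|^2\\
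&=\tfrac12G''\langle e,\nu\rangle^2-|\bar ae|^2+|\Pi\bar ae|^2\\
&=\bigl(\tfrac12G''-\bar a_{\nu\nu}^2\bigr)\langle e,\nu\rangle^2.
\end{align*}
The last equality holds because $\nu$ is an eigenvector of $\bar a$. Hence $|E_{\nu\nu}|\le C\gamma|\langle e,\nu\rangle|$. On the other hand,
\[
0=T(\nu,e)=\langle e,\nu\rangle T_{\nu\nu}+\langle\Pi T\nu,e\rangle,
\]
so $|\langle e,\nu\rangle T_{\nu\nu}|\le|\Pi T|$. By \eqref{eq:ET}, it follows that $|E_{lj}T_{lj}|\le C\gamma|\Pi T|$. Therefore \eqref{eq:main} gives
\[
\partial_tT_{ee}\ge\gamma|p|+\frac\mu{2|p|}|\Pi T|^2-2C\gamma|\Pi T|\ge\gamma|p|\Bigl(1-\frac{2C^2\gamma}{\mu}\Bigr)>0,
\]
since $\gamma/\kappa$ is small.
\end{proof}

Near the boundary we use a variant of Korevaar's lemma~\cite{Kor}.

\begin{lemma}\label{lem:bdry}
Let $u\in C^\infty(\overline B\times[0,t_1])$ be positive in $B$, with $u=0$ and $\nabla u\ne0$ on $\partial B$. Then $T[-\log u]>0$ near $\partial B\times[0,t_1]$.
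\end{lemma}
\begin{proof}
By homogeneity,
\[
u\,T[-\log u]=u^{-1}du\otimes du-\Hess u-a(x,-\nabla u).
\]
Suppose that this form is nonpositive on a sequence of unit vectors based at points tending to $\partial B\times[0,t_1]$. The first term is then bounded along the sequence, so any limit $e$ of these vectors is tangent to $\partial B$. Moreover, $-\Hess u(e,e)\le a_{ee}(x,-\nabla u)\le2\mu|\nabla u|$. But the principal curvatures of $\partial B$ are at least $1/2$, so $-\Hess u(e,e)\ge|\nabla u|/2$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:B}
$Z$-log-concavity is preserved by DHF in $B$.
\end{proposition}
\begin{proof}
\emph{Step 1: approximation.}
Bounded a.e.\ convergence of the data implies pointwise convergence of the solutions, and pointwise limits preserve \eqref{eq:1.1}. By \eqref{eq:ball} we may multiply $\phi$ by $\one_{B_o(r)}$ with $r<1$. By Lemma~\ref{lem:sup}, it then suffices to treat $\phi=\exp(-\max\{\alpha_1,\dots,\alpha_k\})$ with $\alpha_j\in\mathcal A$.

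Since $a_{ee}(x,\cdot)$ is convex and homogeneous, it is subadditive. Hence, for every smooth convex function $F$ that is nondecreasing in each variable,
\begin{equation}\label{eq:F}
T[F(w_0,\dots,w_k)]\ge\sum_j\partial_jF\cdot T[w_j].
\end{equation}
The function $q=d(o,\cdot)^2$ satisfies $T[q]\ge(1-4\mu)g>0$. For $\sigma>0$ and $j\ge1$, the functions $w_j\coloneqq\alpha_j+\sigma q$ therefore satisfy $T[w_j]>0$. Let $\psi>0$ be the first Dirichlet eigenfunction of $B$, and set $w_0\coloneqq-\log\psi-L$ for a constant $L$. By Lemma~\ref{lem:bdry}, $T[w_0]>0$ in a neighborhood of $\partial B$ which is independent of $L$.

Let $F$ be the convolution of $\max\{s_0,\dots,s_k\}$ with an even smooth probability density supported in $[-\sigma,\sigma]^{k+1}$. Then $F$ is smooth, convex and nondecreasing, and $\sum_j\partial_jF=1$. Set $W=F(w_0,\dots,w_k)$. For large $L$, the coefficient $\partial_0F$ vanishes outside the neighborhood just mentioned, so $T[W]>0$ in $B$ by \eqref{eq:F}. Also, $e^{-W}=e^L\psi$ near $\partial B$. Letting $L\to\infty$ and then $\sigma\to0$, we have $e^{-W}\to\phi$ boundedly. It thus suffices to treat $u=e^{t\Delta_B}e^{-W}$.

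\smallskip
\emph{Step 2: the maximum principle.}
Since $e^{-W}-e^L\psi\in C_c^\infty(B)$, the function $u$ is smooth on $\overline B\times[0,\infty)$. By Hopf's lemma, $\nabla u\ne0$ on $\partial B\times[0,\infty)$. Let $w=-\log u$. We claim that $T[w]>0$ in $B\times[0,\infty)$.

Otherwise, by Lemma~\ref{lem:bdry}, there is a first time $t_0>0$ at which $T(e,e)=0$ for a unit vector $e$ at some $x_0\in B$. There $\partial_tT(e,e)\le0$. Up to time $t_0$ we have $\Hess w\ge(\mu/2)|\nabla w|g$, so $\Hess w(x_0,t_0)>0$ by Lemma~\ref{lem:strict}. As $a(x,0)=0$, this forces $\nabla w(x_0,t_0)\ne0$. Proposition~\ref{prop:key} now gives a contradiction.

\smallskip
\emph{Step 3: the two-point inequality.}
Fix $t>0$ and $z\in B$. Let $\alpha\in\mathcal A$ have the same value and gradient at $z$ as $w=w(\cdot,t)$. The function $w-\alpha$ tends to $\infty$ at $\partial B$, and at each of its critical points its Hessian equals $T[w]>0$. Under the negative gradient flow, the basins of attraction of these nondegenerate minima are open and disjoint, and they cover $B$. Since $B$ is connected, $z$ is the only critical point. Hence $\alpha\le w$ in $B$. If $z\in Z(c,\tau)$, then
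\[
w(z)=\alpha(z)\le(1-\tau)\alpha(c_0)+\tau\alpha(c_1)\le(1-\tau)w(c_0)+\tau w(c_1).
\]
Thus $u(\cdot,t)$ is $Z$-log-concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We showed in Section~\ref{sec:3} that $Z_{\kappa'}\subset Z\subset Z_\kappa$. Let $\Omega\subset B$ be a $Z$-convex domain. Multiplication by $\one_\Omega$ preserves $Z$-log-concavity, and so does $e^{s\Delta_B}$ by Proposition~\ref{prop:B}. Lemma~\ref{lem:Trotter} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $\Lambda_0>0$ such that $\Lambda(o,\delta)\le\Lambda_0$ for $o\in K$ and small $\delta$. Set $\kappa=2C_0\Lambda_0\delta$ and $C=4C_0\Lambda_0$. For small $\delta$ we have $\kappa^2<\Lambda_0$, and hence $\kappa'>0$. By Lemma~\ref{lem:curv} and \eqref{eq:ball}, applied after rescaling, both $\Omega$ and all small balls $B_y(r)\subset\Omega$ are $Z_\kappa$-convex.

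By Theorem~\ref{thm:main}, the functions $e^{t\Delta_\Omega}1$ and $e^{t\Delta_\Omega}\one_{B_y(r)}$ are $Z_{\kappa'}$-log-concave. Normalizing the latter and letting $r\to0$, we see that $p_\Omega(\cdot,y,t)$ is $Z_{\kappa'}$-log-concave. So is the first eigenfunction $\psi=\lim_{t\to\infty}e^{\lambda_1t}e^{t\Delta_\Omega}1$, where $\lambda_1$ is the first eigenvalue. It remains to apply \eqref{eq:1.2} and Lemma~\ref{lem:strict} to the solutions $p_\Omega(\cdot,y,t)$, $e^{t\Delta_\Omega}1$ and $e^{-\lambda_1t}\psi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sphere}}\label{sec:5}
For $y\in\mathbb S^n$, let $\mathcal P_y$ be the set of bounded measurable functions $f\ge0$ on $\mathbb S^n$ such that $f(z)\ge f(x_0)^{1-\tau}f(x_1)^\tau$ whenever
\[
x_0,x_1,z\in\mathbb S^n,\qquad z=(1-\tau)x_0+\tau x_1+\sigma y,\qquad\tau\in(0,1),\quad\sigma\ge0.
\]
The set $\mathcal P_y$ is closed under products. A bounded function vanishing outside $\Omega$ is $Z_\Omega$-log-concave if and only if it belongs to $\mathcal P_y$ for all $y\in\overline\Omega$.

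\begin{lemma}\label{lem:Py}
If $f\in\mathcal P_y$, then $e^{t\Delta_{\mathbb S^n}}f\in\mathcal P_y$ for all $t>0$.
\end{lemma}
\begin{proof}
Write the points of $\mathbb S^n$ as $(\xi,h)\in\mathbb R^n\times\mathbb R$, with $y=(0,1)$. In the definition of $\mathcal P_y$, either $\sigma=0$ and $x_0=x_1=z$, or $\langle z,y\rangle\ge\sigma/2>0$. Hence $f\in\mathcal P_y$ if and only if
\begin{equation}\label{eq:Py}
F(\xi)\coloneqq f\bigl(\xi,\sqrt{1-|\xi|^2}\bigr)\text{ is log-concave on }\{|\xi|\le1\},\ \text{ and }\ f(\xi,h)\le F(\xi).
\end{equation}

We may assume that $f$ is not zero almost everywhere. Extend $F$ by zero. Convolving it with Gaussians, we obtain positive smooth log-concave functions $F_k\to F$ a.e. Then $f$ is a bounded a.e.\ limit of functions
\[
\phi_k=F_k(\xi)\,\chi_k\,e^{h/k},
\]
where $\chi_k\colon\mathbb S^n\to(0,1]$ is smooth and equals $1$ near $\{h\ge0\}$. It suffices to treat $u=e^{t\Delta_{\mathbb S^n}}\phi_k$ on an interval $[0,t_1]$.

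The maximum principle gives $u(\xi,h,t)\ge u(\xi,-h,t)$ for $h\ge0$. This is the second condition in \eqref{eq:Py}. Moreover, $\langle\nabla u,y\rangle>0$ on the equator. This follows from Hopf's lemma for $t>0$, and from the factor $e^{h/k}$ for $t=0$.

On the upper hemisphere, write $w=-\log u=W(\xi,t)$. Since $\Hess\xi_i=-\xi_ig$, we have
\[
W_{ij}\,d\xi_i\otimes d\xi_j=\Hess w-h^{-1}\langle\nabla w,y\rangle g.
\]
Thus $(W_{ij})>0$ near $\{|\xi|=1\}\times[0,t_1]$. It is also nonnegative at $t=0$. In these coordinates,
\[
\partial_tW=(\delta_{ij}-\xi_i\xi_j)W_{ij}-n\xi_iW_i-W_iW_i+(\xi_iW_i)^2.
\]
Differentiating twice in a constant unit direction $e\in\mathbb R^n$, we find that $Y=W_{ee}$ satisfies
\[
\partial_tY=(\delta_{ij}-\xi_i\xi_j)Y_{ij}+\beta_iY_i+\beta_0Y-2W_{ie}W_{ie}+2(W_e+\xi_iW_{ie})^2,
\]
where $\beta_0,\dots,\beta_n$ are smooth in $\{|\xi|<1\}\times[0,t_1]$.

The set where $Y<0$ for some $e$ is relatively compact. Choose $L>\beta_0-2Y$ on this set. At a negative minimum of $\exp(-Lt)Y$ over $(\xi,t,e)$, the vector $e$ is an eigenvector of $(W_{ij})$, so $W_{ie}W_{ie}=Y^2$. There we have
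\[
LY\ge\partial_tY\ge(\beta_0-2Y)Y>LY,
\]
which is impossible. Hence $W(\cdot,t)$ is convex, which is the first condition in \eqref{eq:Py}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Since $Z_\Omega(c,\tau)\subset\Omega$, we have $\one_\Omega\in\mathcal P_y$ for all $y\in\overline\Omega$. If $\phi$ is bounded and $Z_\Omega$-log-concave, then so is $(\one_\Omega e^{s\Delta_{\mathbb S^n}})^k\phi$ by Lemma~\ref{lem:Py}. Lemma~\ref{lem:Trotter} gives the first assertion, and the choice $\phi=\one_\Omega$ gives the second.

Assume that $\Omega\subset B_y(\pi/2)$. Then $\langle\cdot,y\rangle\ge0$ on $\Gamma$, so the small caps $\{\langle\cdot,y\rangle>\cos r\}$ are $Z_\Omega$-convex. Taking their normalized indicator functions as data and letting $r\to0$, we see that $p_\Omega(\cdot,y,t)$ is log-concave. Conversely, if this kernel is log-concave for all $t>0$, then $d(y,\cdot)^2$ is convex in $\Omega$ by \eqref{eq:Var}. Its Hessian has a negative eigenvalue wherever $\pi/2<d(y,\cdot)<\pi$. Since $\Omega$ is open, $\Omega\subset B_y(\pi/2)$.
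\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:6}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\rm(1)}]
As in \cite{ITT}, choose an orthonormal basis $e_1,\dots,e_n$ of $T_oM$ consisting of eigenvectors of $R_{e_1}$, with eigenvalues $K_1=0,K_2,\dots,K_n$ and $K_n\ne0$. Rescale $B_o(\delta)$ to $B$, and write the normal coordinates as $x=(x^1,y)$. The Christoffel symbols are $O(\delta^2)$, and
\[
\Gamma_{11}^k=\tfrac23\delta^2K_kx^k+O(\delta^3)\quad\text{(no summation)}.
\]
In this proof the constants may depend on $M$ and $o$. Set $r=1/8$, $K=\max_k|K_k|$ and $b=|K_n|r^2/4$, and define
\[
f(x)\coloneqq|y|^2+2rx^n+\delta^2(x^1)^2\bigl(K|y|^2+b\bigr).
\]
The hypersurface $\Sigma=\{f=0\}\cap B$ passes through $o$. As $\delta\to0$, it converges smoothly to a round cylinder of radius $r$. Let $E$ be the component of $\{f<0\}\cap B_o(1/2)$ with $o\in\partial E$.

On $\Sigma$ we have $rx^n=-|y|^2/2+O(\delta^2)$, and therefore
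\begin{align*}
\Hess f(\partial_1,\partial_1)&=2\delta^2(K|y|^2+b)-\tfrac43\delta^2\Bigl(\sum_{k\ge2}K_k(x^k)^2+rK_nx^n\Bigr)+O(\delta^3)\\
&\ge2b\delta^2+O(\delta^3).
\end{align*}
The mixed entries of $\Hess f$ are $O(\delta^2)$, and its $y$-block is $2I+O(\delta^2)$. For small $\delta$ we thus have $\Hess f\ge b\delta^2g$ and $0<|\nabla f|\le1/2$ on $\Sigma$. By Lemma~\ref{lem:curv}, $E$ is $Z_{b\delta^2}$-convex. In the original metric, $E$ is $Z_{b\delta}$-convex.

Let $\rho$ be the signed distance to $\partial E$, positive outside $E$. For small $\delta$, it is smooth near the normal geodesic $\{he_n\mid|h|\le r/2\}$, and $S=\Hess\rho$ is uniformly bounded there. Along this geodesic,
\[
S'+S^2+R_{\nabla\rho}=0,\qquad Se_1=\frac{b\delta^2}{r}e_1\ \text{ at }h=0.
\]
Extend $e_1$ by parallel transport. Gronwall's inequality gives $|Se_1|=O(\delta^2)$, and hence
\[
S(e_1,e_1)=\delta^2\Bigl(\frac br-K_nh\Bigr)+O(\delta^3).
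\]
This is negative at the point $z=he_n$ with $h=(r/2)\operatorname{sgn}K_n$. Since $e_1\perp\nabla\rho$, the point $z$ is the midpoint of two nearby points $x_\pm$ with $\rho(x_\pm)<\rho(z)$.

Let $u=e^{t\Delta_\Omega}\one_E$. If $K_n>0$, the three points lie outside $\overline E$, and $-4t\log u\to\rho^2$ at each of them by \eqref{eq:Var}. If $K_n<0$, they lie in $E$. At each of them,
\[
\int_{\Omega\setminus E}p_\Omega(x,x',t)\,dx'\le1-u(x,t)\le1-\bigl(e^{t\Delta_{B_x(|\rho(x)|)}}1\bigr)(x),
\]
so $-4t\log(1-u)\to\rho^2$ by \eqref{eq:Var} and \eqref{eq:exit}. In both cases $u(z,t)<\min\{u(x_+,t),u(x_-,t)\}$ for all small $t$. Thus $u(\cdot,t)$ is not quasi-concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\rm(2)}]
Fix $o\in\mathbb H^n$, and fix $\delta<1/2$, $b$ and $E$ as in part~(1). Let $\Omega=B_o(R)$ with $R$ large. We show that $E$ is $Z$-convex.

Let $c$ be a geodesic in $E$ of length $L$, and let $z=\exp_{c_\tau}\zeta\in Z(c,\tau)$. Since the kernels are $Z$-log-concave, $z\in\Omega$. By \eqref{eq:Var}, for every $y\in\Omega$ the function $f=d(y,\cdot)^2/2$ satisfies
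\begin{equation}\label{eq:last}
f(z)\le(1-\tau)f(c_0)+\tau f(c_1).
\end{equation}
If $L=0$, the choice $y=c_0$ gives $z=c_0$. Let $L>0$. Choose a unit vector $\nu$ at $c_\tau$ whose angle $\vartheta$ with the line spanned by $\dot c_\tau$ satisfies $\sin\vartheta=R^{-1/2}$, and such that $\langle\nu,\zeta\rangle\ge R^{-1/2}|\zeta|$. Take $y=\exp_{c_\tau}(-R\nu/2)\in\Omega$. By convexity,
\[
f(z)\ge f(c_\tau)+\tfrac12R^{1/2}|\zeta|.
\]
Along $c$, let $\varrho=d(y,\cdot)$, and let $\vartheta$ denote the angle between $\nabla\varrho$ and the line spanned by $\dot c$. By Clairaut's relation, $\sinh\varrho\,\sin\vartheta$ is constant. Since $L\le1$, it follows that
\[
\Hess f(\dot c,\dot c)=L^2\bigl(\cos^2\vartheta+\varrho\coth\varrho\,\sin^2\vartheta\bigr)\le CL^2,
\]
where $C$ is an absolute constant. Now \eqref{eq:last} gives $|\zeta|\le CR^{-1/2}\tau(1-\tau)L^2$. For large $R$, this implies that $z\in Z_{b\delta}(c,\tau)\subset E$.

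Thus $\one_E$ is $Z$-log-concave. By part~(1), $e^{t\Delta_\Omega}\one_E$ is not quasi-concave for small $t$, so it is not $Z$-log-concave.
\end{proof}

\end{document}
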